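\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\g{\mathfrak g}
\def\Pet{\mathbf P}
\def\Tors{\mathcal T}
\def\Ad{\operatorname{Ad}}
\def\dep{\operatorname{dp}}

\begin{document}
\pagestyle{plain}

\title{The cokernel of the homology injection for Peterson varieties and regular nilpotent Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Insko and Tymoczko proved that the integral homology of the Peterson variety injects into that of the flag variety. This paper computes the cokernel in all Lie types. Its torsion is a direct sum of explicit cyclic groups, one for each cell of the paving. We then prove that the order of the largest of these groups annihilates the corresponding torsion for every regular nilpotent Hessenberg variety, so the Peterson variety is the extreme case. Finally we decide, for every regular nilpotent Hessenberg variety and every prime $p$, whether the injection survives modulo $p$. Apart from five cases in types $G_2$ and $F_4$, it fails at every bad prime whenever the variety contains the Peterson variety and is not the whole flag variety.
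\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Regular nilpotent Hessenberg varieties are a family of usually singular subvarieties of the flag variety $G/B$, indexed by the ideals in the poset of positive roots. They are special cases of the varieties defined by De Mari-Procesi-Shayman \cite{DPS}. The best known is the Peterson variety $\Pet$, which encodes the quantum cohomology of flag varieties \cite{Kos96}. It is paved by affine cells whose closures $\Pet_J$ are indexed by the sets $J$ of simple roots.

Insko-Tymoczko proved that $\iota_*:H_*(\Pet;\ZZ)\to H_*(G/B;\ZZ)$ is injective \cite{IT}. They found a diagonal submatrix of $\iota_*$ whose entries are intersection multiplicities with Schubert varieties of Coxeter elements. Their theorem has since been strengthened in two directions. First, the diagonal entries were computed by Insko in type $A$ \cite{Ins}, and by Goldin-Mihalcea-Singh and Goldin-Singh in all types \cite{GMS,GS}. Second, Abe-Horiguchi-Masuda-Murai-Sato proved that the rational cohomology of $G/B$ surjects onto that of every regular nilpotent Hessenberg variety \cite{AHMMS}, so the integral homology of each of these varieties injects.

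An injection of lattices has a finer invariant, namely the torsion subgroup of its cokernel. This group decides for which coefficient rings the injection holds. It is also isomorphic to the cokernel of restriction in integral cohomology. Rational methods do not see it, and the diagonal entries give only an upper bound, for the Peterson variety alone. We prove three results about it.

First, Theorem \ref{cokernel} computes it for the Peterson variety. The torsion is
\[ \bigoplus_{J\subseteq\Delta}\ZZ/d_J, \]
where the summand for $J$ is generated by $[\Pet_J]/d_J$. The integer $d_J$ is the product, over the connected components of $J$, of the numbers
\begin{equation}\label{dtable}
\begin{array}{c|ccccccccc}
\text{type}&A_n&B_n&C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
d&1&2^{\nu(n)}&2^{n-1}&2^{\nu(n)-1}&36&144&17280&48&6
\end{array}
\end{equation}
and $2^{\nu(n)}$ is the largest power of $2$ dividing $n!$. In particular $d_\Delta$ is the greatest common divisor of all Schubert coefficients of $[\Pet]$. For comparison, the diagonal entries in \cite{GMS} are $2^{n-1}$ in type $B_n$ and $72$, $864$, $51840$ in types $E_6$, $E_7$, $E_8$.

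Second, Theorem \ref{bound} shows that $d_\Delta$ annihilates the torsion for \emph{every} regular nilpotent Hessenberg variety in $G/B$. By the first result, no smaller positive integer does. The Peterson variety controls the others because each of its Schubert coefficients is the degree of a cover of the Lie algebra over which a generic element can be conjugated into Kostant's slice.

Third, Theorem \ref{primes} finds the primes that occur for each individual variety. The question reduces to a simple group $G$ and a Hessenberg variety $Y$ with $\Pet\subseteq Y\subsetneq G/B$. The bound above excludes the good primes. We prove that at every bad prime $p$ the map $H_*(Y;\FF_p)\to H_*(G/B;\FF_p)$ has a nonzero kernel, with exactly five exceptions: the varieties of codimension one or two in type $G_2$ when $p=2$, and those of codimension one, two or three in type $F_4$ when $p=3$. This settles injectivity for all coefficient rings. We do not determine the full group structure of the torsion for a general $Y$.

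The paper is organized as follows. Section \ref{background} collects the results we quote. Section \ref{peterson} computes the cokernel for the Peterson variety, by first showing that every Schubert class restricts to an integer polynomial in divisor classes. Section \ref{sharp} proves the general bound. Section \ref{kernel} constructs classes in the kernel modulo $p$, using Schubert varieties that lie in the smooth locus of a Hessenberg variety. Section \ref{classification} completes the classification of primes. The root-system calculations are listed in the Appendix.

\section{Background}\label{background}

\subsection{Notation}
Let $G$ be a complex simple group of adjoint type and rank $r$, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. Write $\Phi\supset\Phi^+\supset\Delta$ for the roots, positive roots and simple roots, $\theta$ for the highest root, and $\omega_i$ for the fundamental weights. We number simple roots as in \cite{Bou}, identify $\alpha_j$ with $j$, and write $c_1c_2\cdots c_r$ for the root $\sum c_i\alpha_i$. In simply-laced types all roots count as long. For $J\subseteq\Delta$ we have the root system $\Phi_J$, the Weyl group $W_J$ with longest element $w_J$, and the parabolic subgroup $P_J$. Put $w_0=w_\Delta$. The \emph{bad} primes are $2$ outside type $A$, $3$ in the exceptional types, and $5$ in type $E_8$. These are the primes dividing $d_\Delta$.

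Homology and cohomology have integer coefficients unless we say otherwise. The Schubert varieties $X_w=\overline{BwB/B}$ give a basis of $H_*(G/B)$, with dual basis $\sigma_w$. We identify $H^2(G/B)$ with the weight lattice by $\omega_i=\sigma_{s_i}$. The divided difference operators \cite{BGG} satisfy $\partial_i\lambda=\langle\lambda,\alpha_i^\vee\rangle$ for weights $\lambda$, and
\begin{equation}\label{leibniz}
\partial_i(fg)=(\partial_if)g+(s_if)\partial_ig=(\partial_if)g+f\,\partial_ig-\alpha_i\,\partial_if\,\partial_ig .
\end{equation}
Moreover $\partial_w\sigma_u=\sigma_{uw^{-1}}$ if $\ell(uw^{-1})=\ell(u)-\ell(w)$, and $\partial_w\sigma_u=0$ otherwise.

\begin{fact}[{\cite[Theorem 3 and Table 2]{Kac}}]\label{kac}
The ring $H^*(G/B;\FF_p)$ is generated by classes in the groups $H^{2k}$ with $p\nmid k$.
\end{fact}

Indeed, the generators with $k>1$ have $k$ odd if $p=2$, have $k\in\{4,10\}$ if $p=3$, and have $k=6$ if $p=5$. There are none for $p>5$.

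\subsection{Background on Hessenberg varieties}
An \emph{ideal} is a subset $A\subseteq\Phi^+$ that is upward closed in the root order. Let $N=\sum_{\alpha\in\Delta}E_\alpha$ be a sum of nonzero simple root vectors, and put
\[ H_A=\mathfrak b\oplus\bigoplus_{\beta\in\Phi^+\setminus A}\g_{-\beta},\qquad
Y_A=\{gB:\Ad(g^{-1})N\in H_A\},\qquad e(A)=\prod_{\beta\in A}\beta .\]
The $Y_A$ are the \emph{regular nilpotent Hessenberg varieties}, and $e(A)\in H^*(G/B)$ is the Euler class of $G\times_B\g/H_A$. We denote each inclusion into $G/B$ by $\iota$. The Peterson variety is $\Pet=Y_{\Phi^+\setminus\Delta}$, and $\Pet_J=\Pet\cap X_{w_J}$.

\begin{fact}\label{known}
Let $A$ be an ideal.
\begin{enumerate}
\item The nonempty sets $Y_A\cap BwB/B$ pave $Y_A$ by affines, and each contains $wB$. So $H_*(Y_A)$ is free and even. The classes $[\Pet_J]\in H_{2|J|}(\Pet)$ form a basis of $H_*(\Pet)$ \cite{IT,Pre}.
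\item The map $H^*(G/B;\QQ)\to H^*(Y_A;\QQ)$ is surjective, and its kernel is the annihilator of $e(A)$ \cite[Theorem 1.1 and Proposition 4.2]{AHMMS}.
\item If $A\cap\Delta=\emptyset$ then $Y_A$ is irreducible and $\iota_*[Y_A]=e(A)\cap[G/B]$ \cite[Corollary 3.9]{AFZ}.
\item If all components of $J$ have type $A$, there is a Coxeter element $v_J$ of $W_J$ with $\langle\sigma_{v_J},\iota_*[\Pet_{J'}]\rangle=\delta_{J,J'}$ for all $J'$ \cite{Ins}, \cite[Theorems 1.1 and 1.3]{GMS}.
\end{enumerate}
\end{fact}

By (1) and (2), the map $\iota_*:H_*(Y_A)\to H_*(G/B)$ is injective.

\begin{definition}
Let $\Tors_A$ be the torsion subgroup of $H_*(G/B)/\iota_*H_*(Y_A)$. We say that $A$ \emph{fails at $p$} if the prime $p$ divides $|\Tors_A|$.
\end{definition}

\begin{lemma}\label{uct}
The kernel of $H_*(Y_A;R)\to H_*(G/B;R)$ is $\operatorname{Tor}(\Tors_A,R)$ for every ring $R$. The cokernel of $\iota^*:H^*(G/B)\to H^*(Y_A)$ is isomorphic to $\Tors_A$. The ideal $A$ fails at $p$ if and only if $H_c^{\mathrm{odd}}(G/B\setminus Y_A;\FF_p)\neq0$.
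\end{lemma}

\begin{proof}
The map $\iota_*$ is a free resolution of its cokernel. Applying $\otimes R$ and $\operatorname{Hom}(-,\ZZ)$ gives the first two claims. Both $G/B$ and $Y_A$ have even cohomology, so the group in the last claim is the cokernel of $\iota^*$ modulo $p$.
\end{proof}

\begin{lemma}\label{levi}
For $J\subseteq\Delta$, the intersection $Y_A\cap X_{w_J}$ is the regular nilpotent Hessenberg variety of the ideal $A\cap\Phi_J$ of $\Phi_J^+$. If this ideal fails at $p$, then so does $A$. If $J=\Delta\setminus A$ then $Y_A\subseteq X_{w_J}$.
\end{lemma}

\begin{proof}
The variety $X_{w_J}=P_J/B$ is the flag variety of a Levi subgroup. The nilradical of $\operatorname{Lie}P_J$ is $P_J$-stable and lies in $H_A$, so on $X_{w_J}$ we may replace $N$ by $\sum_{\alpha\in J}E_\alpha$. This proves the first claim. The intersection is a closed union of cells, so its homology modulo $p$ injects into that of $Y_A$. This proves the second. If $J=\Delta\setminus A$ and $wB\in Y_A$, then $w^{-1}\Delta\subseteq\Phi^+\cup\Phi_J$. Hence $w^{-1}\Phi^+\subseteq\Phi^+\cup\Phi_J$ and $w\in W_J$.
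\end{proof}

Thus every $Y_A$ is a product of Hessenberg varieties of simple groups whose ideals contain no simple root. By the K\"unneth formula, $A$ fails at $p$ if and only if one of the factors does. The same remark covers reductive groups.

\section{The cokernel for the Peterson variety}\label{peterson}

In this section we find a basis for the lattice
\[ \Lambda_k=\{z\in H_{2k}(\Pet;\QQ):\iota_*z\in H_{2k}(G/B;\ZZ)\}. \]
The torsion we want is $\bigoplus_k\Lambda_k/H_{2k}(\Pet)$. We first show that membership in $\Lambda_k$ can be tested with divisors. We then build the basis by induction on $k$.

\subsection{Divisors on the Peterson variety}
For $j\in J$, let $\omega_{j,J}^\vee$ be the $j$-th fundamental coweight of $\Phi_J$, taken in the rational span of the coroots of $J$. The next lemma is a form of the known Chevalley formula for $\Pet$; compare \cite{GS,Hor}.

\begin{lemma}\label{cap}
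For every weight $\lambda$,
\[ \lambda\cap\frac{[\Pet_J]}{|W_J|}=\sum_{j\in J}\langle\lambda,\omega_{j,J}^\vee\rangle\,\frac{[\Pet_{J\setminus j}]}{|W_{J\setminus j}|}. \]
\end{lemma}

\begin{proof}
The product of the roots in $\Phi^+\setminus\Phi_J$ is the pullback of the Euler class of $G/P_J$. It is therefore Poincar\'e dual to $(|W|/|W_J|)[X_{w_J}]$. Applying Lemma \ref{levi} and Fact \ref{known}(3) inside $X_{w_J}$ gives
\[ \frac{\iota_*[\Pet_J]}{|W_J|}=\frac1{|W|}\Big(\prod_{\beta\in\Phi^+\setminus J}\beta\Big)\cap[G/B]. \]
Since $\iota_*$ is injective, this proves the lemma for $\lambda=\alpha_j$ with $j\in J$. For $\lambda=\omega_i$ with $i\notin J$ both sides vanish. These weights together span $H^2(G/B;\QQ)$.
\end{proof}

The ring $H^*(G/B)$ is in general not generated by divisors. Its image in $H^*(\Pet)$ is.

\begin{proposition}\label{generated}
The image of $H^*(G/B;\ZZ)$ in $H^*(\Pet;\ZZ)$ is generated as a ring by $\omega_1,\dots,\omega_r$.
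\end{proposition}

\begin{proof}
By Lemma \ref{cap}, the class $\omega_i\alpha_i$ caps to zero with every $[\Pet_J]$. So it vanishes on $\Pet$, as in \cite{HHM}. By Equation \eqref{leibniz}, the map $D(f)=\iota^*\sum_i\omega_i\partial_if$ then satisfies $D(fg)=D(f)\iota^*g+\iota^*f\,D(g)$. Also $D(\lambda)=\iota^*\lambda$ for weights $\lambda$. Weights generate $H^*(G/B;\QQ)$ and $H^*(\Pet)$ is torsion-free, so
\begin{equation}\label{klyachko}
k\,\iota^*f=\iota^*\sum_i\omega_i\,\partial_if\qquad\text{for }f\in H^{2k}(G/B).
\end{equation}
(For the permutohedral variety this is equivalent to a formula of Klyachko \cite{Kly}; see \cite{NT}.)

Let $R_k=\iota^*H^{2k}(G/B)$. Take $k\ge2$ and assume that $R_j=R_1^j$ for $j<k$. Equation \eqref{klyachko} shows that $k$ annihilates $R_k/R_1^k$. If $p$ divides $k$, then $H^{2k}(G/B;\FF_p)$ is spanned by products of classes of smaller degree by Fact \ref{kac}. So multiplication by $p$ is surjective on $R_k/R_1^k$. It follows that this group is zero.
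\end{proof}

\subsection{A basis for the saturation}
Define $d_J$ by \eqref{dtable}, with $d_\emptyset=1$, and put
\[ z_J=[\Pet_J]/d_J,\qquad m_J=|W_J|/d_J. \]
Let $o_{j,J}$ be the least positive integer for which $v_{j,J}=o_{j,J}\,\omega_{j,J}^\vee$ lies in the coroot lattice. Since $\langle\alpha_j,\omega_{j,J}^\vee\rangle=1$, every rational multiple of $\omega^\vee_{j,J}$ in that lattice is an integer multiple. So $v_{j,J}$ is primitive. Lemma \ref{cap} now reads
\begin{equation}\label{recursion}
\lambda\cap z_J=\sum_{j\in J}b_{j,J}\,\langle\lambda,v_{j,J}\rangle\,z_{J\setminus j},\qquad\text{where}\quad b_{j,J}=\frac{m_J}{o_{j,J}\,m_{J\setminus j}}.
\end{equation}
The number $b_{j,J}$ depends only on $j$ and the component of $J$ containing it. The next lemma is checked in Section \ref{appendix:b}.

\begin{lemma}\label{numbers}
If $K$ is connected, the numbers $b_{j,K}$ are integers with greatest common divisor $1$. If $K$ has type $C_3$, $D_5$, $E_6$ or $E_7$, this remains true when the first node of $K$ is omitted.
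\end{lemma}

\begin{theorem}\label{cokernel}
The classes $[\Pet_J]/d_J$ with $|J|=k$ form a basis of $\Lambda_k$. Hence
\[ H_*(G/B;\ZZ)/\iota_*H_*(\Pet;\ZZ)\;\cong\;\ZZ^{|W|-2^r}\oplus\bigoplus_{J\subseteq\Delta}\ZZ/d_J . \]
\end{theorem}

\begin{proof}
We induct on $k$, the case $k=0$ being clear. Let $|J|=k$. By \eqref{recursion} and Lemma \ref{numbers}, we have $\lambda\cap z_J\in\Lambda_{k-1}$ for all weights $\lambda$. So $z_J$ pairs integrally with all products of weights, and $z_J\in\Lambda_k$ by Proposition \ref{generated}.

The $z_J$ span a sublattice of finite index. Suppose that a prime $p$ divides this index. Then some sum $z=\sum_{J\in\mathcal J}a_Jz_J$ lies in $p\Lambda_k$, where $\mathcal J$ is a nonempty family of $k$-element sets and the $a_J$ are integers prime to $p$. We claim:
\begin{equation}\label{claim}
\text{if $J\in\mathcal J$ and $p\nmid b_{j,J}$, then $J\setminus j$ lies in another member of $\mathcal J$.}
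\end{equation}
Otherwise choose a weight $\lambda$ with $\langle\lambda,v_{j,J}\rangle=1$. The coefficient of $z_{J\setminus j}$ in $\lambda\cap z\in p\Lambda_{k-1}$ is then $a_Jb_{j,J}$, contradicting the inductive hypothesis. In particular $\mathcal J$ has at least two members, so $k<r$.

If all components of some $J\in\mathcal J$ had type $A$, then $a_J=\langle\sigma_{v_J},\iota_*z\rangle$ would be divisible by $p$, by Fact \ref{known}(4). So every $J\in\mathcal J$ contains the \emph{core} of the Dynkin diagram, meaning the two ends of the multiple bond, or the branch node with its three neighbors. Let $K(J)$ be the component of $J$ containing the core.

Put $\delta=\alpha_1$ in type $E$ and $\delta=\alpha_4$ in type $F_4$. This node is adjacent to the core. The connected sets containing the core and $\delta$ are totally ordered by inclusion, and so are those containing the core but not $\delta$. In the other types there is no $\delta$, and all connected sets containing the core are totally ordered.

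Suppose some member of $\mathcal J$ contains $\delta$. Choose such a $J$ with $K(J)$ minimal. Since $k<r$, the set $K(J)$ has type $C_3$, $D_5$, $E_6$ or $E_7$, and $\delta$ is its first node. Lemma \ref{numbers} gives $j\in K(J)\setminus\delta$ with $p\nmid b_{j,J}$. If no member contains $\delta$, choose $J\in\mathcal J$ with $K(J)$ minimal and any $j\in K(J)$ with $p\nmid b_{j,J}$. In both cases, minimality shows that a member of $\mathcal J$ containing $J\setminus j$ contains $K(J)$. It therefore equals $J$, which contradicts \eqref{claim}.
\end{proof}

\begin{corollary}\label{gcd}
Write $\iota_*[\Pet]=\sum_{\ell(v)=r}a_v[X_v]$. The greatest common divisor of the $a_v$ is $d_\Delta$.
\end{corollary}

By Proposition \ref{generated}, the integer $d_\Delta$ is also the greatest common divisor of the numbers $\langle\omega_{i_1}\cdots\omega_{i_r},[\Pet]\rangle$. These are Postnikov's mixed $\Phi$-Eulerian numbers \cite{Hor}.

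\begin{example}
In type $B_3$, writing $X_{ijk}$ for $X_{s_is_js_k}$, Lemma \ref{cap} and Equation \eqref{klyachko} give
\[ \iota_*[\Pet]=4[X_{123}]+4[X_{321}]+8[X_{132}]+8[X_{213}]+8[X_{121}]+4[X_{232}]+2[X_{323}]. \]
Here $d_\Delta=2$, although every Coxeter element has coefficient divisible by $4$. \qed
\end{example}

\section{A sharp bound for all regular nilpotent Hessenberg varieties}\label{sharp}

In this section we prove that each Schubert coefficient $a_v$ of the Peterson variety annihilates every group $\Tors_A$. We first realize $H^*(Y_A)$ as the Chow ring of a smooth family over Kostant's slice. We then transfer classes from that family to the generic Hessenberg variety, where all classes come from $G/B$. The transfer is modeled on Grothendieck's treatment of the torsion index \cite{Gro}.

Complete $N$ to a principal $\mathfrak{sl}_2$-triple $(N,2\rho^\vee,N^-)$, and let $\mathcal S=N+\ker(\operatorname{ad}N^-)\subseteq N+\mathfrak b^-$. Let $U^-$ be the unipotent radical of $B^-$.

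\begin{fact}[Kostant \cite{Kos63,Kos78}]\label{slice}
The action map $G\times\mathcal S\to\g$ is smooth; in particular $[\g,N]+\mathfrak b^-=\g$. Distinct geometric points of $\mathcal S$ are not conjugate. The action map $U^-\times\mathcal S\to N+\mathfrak b^-$ is an isomorphism.
\end{fact}

Let $\mathcal X_A=\{(x,gB):\Ad(g^{-1})x\in H_A\}$, a vector bundle over $G/B$. Let $\mathcal Y_A\subseteq\mathcal X_A$ be the part lying over $\mathcal S$. Let $F=\CC(\g)$, let $\eta\in\g(F)$ be the generic point, and let $Z_A$ be the fiber of $\mathcal X_A$ over $\eta$. It is a smooth subscheme of $(G/B)_F$ of codimension $|A|$, with class $e(A)$. By homotopy invariance and the localization sequence, the restriction
\begin{equation}\label{generic}
H^*(G/B)=CH^*(G/B)=CH^*(\mathcal X_A)\longrightarrow CH^*(Z_A)\quad\text{is surjective.}
\end{equation}

\begin{lemma}\label{family}
The variety $\mathcal Y_A$ is smooth, and the maps $CH^*(\mathcal Y_A)\to H^*(\mathcal Y_A)\to H^*(Y_A)$ are isomorphisms.
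\end{lemma}

\begin{proof}
The map $G\times\mathcal Y_A\to\mathcal X_A$ is a base change of $G\times\mathcal S\to\g$, so $\mathcal Y_A$ is smooth. Let $t\in\CC^*$ send $(x,gB)$ to $(t\Ad(\rho^\vee(t)^{-1})x,\ \rho^\vee(t)^{-1}gB)$. This contracts $\mathcal S$ to $N$ as $t\to0$. Since $\mathcal Y_A\to\mathcal S$ is projective, every point of $\mathcal Y_A$ has a limit, and there are finitely many fixed points. The Bia\l ynicki-Birula cells \cite{BB} thus pave $\mathcal Y_A$ by affines. So the first map is an isomorphism by \cite[Example 19.1.11]{Ful} and Poincar\'e duality.

The preimages of small balls about $N$ form a neighborhood basis of the fiber $Y_A$. The flow shows that the inclusion of each of them into $\mathcal Y_A$ is a homotopy equivalence. So the second map is an isomorphism.
\end{proof}

\begin{lemma}\label{fields}
For each $v$ of length $r$ there are finite extensions $L_1,\dots,L_q$ of $F$ with $\sum_i[L_i:F]=a_v$ such that $\eta$ is $G(L_i)$-conjugate to a point of $\mathcal S(L_i)$ for each $i$.
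\end{lemma}

\begin{proof}
Let $A=\Phi^+\setminus\Delta$. Then $Z_A$ has dimension $r$ and the same class as $\Pet$. For $\alpha\in\Delta$ the subscheme $Z_{A\cup\alpha}$ has dimension $r-1$. The group $G(F)$ is Zariski dense in $G_F$. So by Kleiman's theorem \cite{Kle}, some translate of $X_{w_0v}$ by $G(F)$ misses every $Z_{A\cup\alpha}$ and meets $Z_A$ in a reduced finite scheme of degree $a_v$. Let the $L_i$ be its residue fields.

By the Bruhat decomposition, each $L_i$-point of $G/B$ lifts to $G(L_i)$. So $\eta$ is $G(L_i)$-conjugate to an element of $H_A$ whose $\g_{-\alpha}$-components are nonzero for all $\alpha\in\Delta$. Because $G$ is adjoint, a representative of $w_0$ followed by an element of $T(L_i)$ moves this element into $N+\mathfrak b^-$. Fact \ref{slice} then moves it into $\mathcal S$.
\end{proof}

\begin{theorem}\label{bound}
For every ideal $A$, the integer $d_\Delta$ annihilates $\Tors_A$. Equivalently,
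\[ d_\Delta\, H^*(Y_A;\ZZ)\subseteq\iota^*H^*(G/B;\ZZ). \]
No smaller positive integer has this property for all $A$.
\end{theorem}

\begin{proof}
The last claim follows from Theorem \ref{cokernel}. For the first, let $L/F$ be an extension of degree $a$, and suppose that $g\in G(L)$ satisfies $\Ad(g)\eta\in\mathcal S(L)$. By Corollary \ref{gcd} and Lemmas \ref{uct}, \ref{family} and \ref{fields}, it suffices to show that $a\gamma$ is restricted from $G/B$ for each $\gamma\in CH^*(\mathcal Y_A)$.

Define $\phi_g:(Z_A)_L\to(\mathcal Y_A)_L$ by $y\mapsto(\Ad(g)\eta,gy)$. Push $\phi_g^*\gamma$ forward to $Z_A$. By \eqref{generic} the result is the restriction of some $c\in CH^*(G/B)$.

Now extend scalars to an algebraic closure $\bar F$, and write $\bar Z=(Z_A)_{\bar F}$. The $F$-embeddings of $L$ in $\bar F$ send $g$ to elements $g_1,\dots,g_a$, and $c|_{\bar Z}=\sum_i\phi_{g_i}^*\gamma$. The points $\Ad(g_i)\eta$ of $\mathcal S$ are conjugate, hence equal. So $g_1^{-1}g_i$ lies in the centralizer of $\eta$. This centralizer is a torus, and being connected it acts trivially on $CH^*(\bar Z)$. Thus, with $\phi=\phi_{g_1}$,
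\[ c|_{\bar Z}=a\,\phi^*\gamma .\]
Since $G$ is connected, we also have $\phi^*(f|_{\mathcal Y_A})=f|_{\bar Z}$ for all $f\in CH^*(G/B)$. Hence $a\gamma-c|_{\mathcal Y_A}$ lies in the kernel of $\phi^*:CH^*(\mathcal Y_A)\to CH^*(\bar Z)$.

It remains to show that this kernel is zero. Suppose $\phi^*\kappa=0$. By Fact \ref{known}(2) and Lemma \ref{family}, we have $n\kappa=f|_{\mathcal Y_A}$ for some integer $n>0$ and some $f\in CH^*(G/B)$. Then $f|_{\bar Z}=0$, and pushing forward to the flag variety gives $f\,e(A)=0$. So $f$ vanishes rationally on $Y_A$, again by Fact \ref{known}(2). As $H^*(Y_A)$ is torsion-free, $\kappa=0$.
\end{proof}

\section{Classes in the kernel modulo $p$}\label{kernel}

Throughout this section $A$ is a nonempty ideal containing no simple root. If $z\in H^*(G/B;\FF_p)$ annihilates $e(A)$, then $z\cap[Y_A]$ lies in the kernel of $\iota_*$ modulo $p$. We first show that this class is nonzero when $z$ is nonzero and has small degree. We then construct such classes $z$.

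\subsection{Schubert varieties in the smooth locus}
The \emph{depth} $\dep(\beta)$ of a positive root is the least length of an element of $W$ making it negative. It is the height of $\beta^\vee$ if $\beta$ is long, and the height of $\beta$ if $\beta$ is short \cite[Section 1]{Jut}. Put $\dep(A)=\min_{\beta\in A}\dep(\beta)$, so that $\dep(A)\ge2$.

\begin{lemma}\label{smooth}
If $\ell(v)\le\dep(A)-2$, then $w_0X_v$ lies in the smooth locus of $Y_A$.
\end{lemma}

\begin{proof}
The definition of depth gives $vA\subseteq\Phi^+\setminus\Delta$. Put $w=w_0v$. The roots missing from $\Ad(w)H_A$ are those of $-wA\subseteq\Phi^+\setminus\Delta$. So $\Ad(w)H_A$ contains the $B^-$-stable space $\mathfrak b^-\oplus\bigoplus_{\alpha\in\Delta}\g_\alpha$. The same then holds for $\Ad(g)H_A$ whenever $gB\in\overline{B^-wB/B}=w_0X_v$. In particular $N\in\Ad(g)H_A$, so $gB\in Y_A$. Moreover $[\g,N]+\Ad(g)H_A=\g$ by Fact \ref{slice}. This says that the map $G\to\g/H_A$ given by $h\mapsto\Ad(h^{-1})N$ is a submersion at $g$.
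\end{proof}

\begin{proposition}\label{criterion}
Suppose $0\ne z\in H^{2m}(G/B;\FF_p)$ satisfies $z\,e(A)=0$ and $m\le\dep(A)-2$. Then $A$ fails at $p$.
\end{proposition}

\begin{proof}
We have $\iota_*(z\cap[Y_A])=0$ by Fact \ref{known}(3). Choose $v$ of length $m$ with $\langle z,[X_v]\rangle\ne0$. Then $z$ is nonzero on $w_0X_v$, hence on the smooth locus of $Y_A$. By Poincar\'e duality, $z\cap[Y_A]$ restricts to a nonzero Borel-Moore class on that locus. So $z\cap[Y_A]\neq0$.
\end{proof}

\subsection{Annihilating the Euler class}
Let $Q$ be the parabolic subgroup stabilizing $\g_\theta$. The Schubert classes of $G/Q$ are indexed by the long roots $\gamma$: let $x_\gamma$ be the shortest element with $x_\gamma\theta=\gamma$, and write $\sigma_\gamma=\sigma_{x_\gamma}$. We use the following formulas from Juteau's computation of the cohomology of the minimal nilpotent orbit.

\begin{fact}[{\cite[Sections 1 and 2]{Jut}}]\label{juteau}
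We have $\dim G/Q=2\dep(\theta)-1$. If $0<\gamma\le\beta$ are long roots, then $\ell(x_\gamma)=\dep(\theta)-\dep(\gamma)$ and $\ell(x_\gamma x_\beta^{-1})=\ell(x_\gamma)-\ell(x_\beta)$. If $\gamma$ is long, positive and not simple, then
\[ \theta\,\sigma_\gamma=\sum_{i\,:\,\langle\gamma,\alpha_i^\vee\rangle>0}\langle\gamma,\alpha_i^\vee\rangle\,\sigma_{s_i\gamma}. \]
\end{fact}

\begin{definition}
A \emph{relation modulo $p$ of depth $k\ge2$} is a nonzero class $\xi=\sum_\gamma\xi_\gamma\sigma_\gamma$ in $H^*(G/B;\FF_p)$, summed over long positive roots of depth $k$, with $\theta\xi=0$. Its \emph{support} is $\{\gamma:\xi_\gamma\ne0\}$. For a long positive root $\beta$ put
\[ \zeta_\beta=\partial_{x_\beta}\xi\in H^{2(\dep(\beta)-k)}(G/B;\FF_p). \]
\end{definition}

\begin{lemma}\label{triangular}
Let $\xi$ be a relation and let $\beta$ be a long positive root.
\begin{enumerate}
\item The class $\beta\,\zeta_\beta$ is an $\FF_p$-linear combination of the $\zeta_{\beta'}$ with $\beta'>\beta$.
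\item We have $\zeta_\beta\prod_{\beta'\ge\beta}\beta'=0$. So $\zeta_\beta\,e(A)=0$ if $\beta\in A$.
\item If $\beta\ge\gamma$ for some $\gamma$ in the support of $\xi$, then $\zeta_\beta\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\partial_{x_\beta}$ to $\theta\xi=0$. By \eqref{leibniz} the result is $\beta\zeta_\beta$ plus a linear combination of classes $\partial_u\xi$ with $u<x_\beta$. Such a class vanishes unless $u$ is a minimal coset representative $x_{\beta'}$. In that case $\beta'=u\theta>x_\beta\theta=\beta$, since $\theta$ is dominant. This proves (1), and (2) follows by downward induction on $\beta$. For (3), Fact \ref{juteau} shows that $\sigma_{x_\gamma x_\beta^{-1}}$ has coefficient $\xi_\gamma$ in $\zeta_\beta$.
\end{proof}

Taking $z=\zeta_\beta$ in Proposition \ref{criterion} gives the following.

\begin{corollary}\label{test}
Let $\xi$ be a relation modulo $p$. Then $A$ fails at $p$ if either
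\begin{enumerate}
\item $A$ meets the support of $\xi$, or
\item some long root $\beta\in A$ of depth $\dep(A)$ lies above a root in the support of $\xi$.
\end{enumerate}
\end{corollary}

\section{The primes at which the injection fails}\label{classification}

In this section we classify the pairs $(A,p)$ for which $A$ fails at $p$. We need two more lemmas. The first is a version modulo $p$ of the modular law of Guay-Paquet and Abreu-Nigro \cite{Gua,AN}; the underlying $\mathbb P^1$-bundle geometry is used in all Lie types by Precup-Sommers \cite{PS}. The second treats the Hessenberg divisor.

\begin{lemma}\label{modular}
Let $A^-\subsetneq A\subsetneq A^+$ be ideals with $A=A^-\cup\{\beta\}$ and $A^+=A\cup\{s_i\beta\}$, where $\langle\beta,\alpha_i^\vee\rangle=1$ and $s_iA^+=A^+$. Then $A$ fails at $p$ if and only if at least one of $A^-$ and $A^+$ does.
\end{lemma}

\begin{proof}
We use coefficients in $\FF_p$. Let $\Omega^-\subseteq\Omega\subseteq\Omega^+$ be the complements of the three Hessenberg varieties. Let $\pi:G/B\to G/P_{\{i\}}$ be the projection. The spaces $H_{A^\pm}$ are $P_{\{i\}}$-stable, so $\Omega^\pm=\pi^{-1}(V^\pm)$ for open sets $V^\pm$, and $H_c^*(\Omega^\pm)\cong H_c^*(V^\pm)\otimes H^*(\mathbb P^1)$.

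The quotient $H_{A^-}/H_{A^+}$ is the standard module for the $\mathfrak{sl}_2$ of $\alpha_i$, and $H_A/H_{A^+}$ is its $B$-stable line. So the fibers of $\pi:\Omega\to V^+$ are $\mathbb P^1$ over $V^-$, and $\mathbb P^1$ minus one point elsewhere. Hence $R(\pi|_\Omega)_!\FF_p$ has two cohomology sheaves: the constant sheaf on $V^-$ extended by zero in degree $0$, and the constant sheaf on $V^+$ in degree $2$.

The line bundle $G\times_BH_A/H_{A^+}$ has degree $-1$ on the fibers of $\pi$, and $N$ trivializes it over $\Omega^+\setminus\Omega=Y_A\setminus Y_{A^+}$. Its relative Chern class in $H^2(\Omega^+,\Omega^+\setminus\Omega)$ generates $H^2_c$ of each fiber of $\pi|_\Omega$, and so splits this complex. We obtain
\[ H_c^*(\Omega)\cong H_c^*(V^-)\oplus H_c^{*-2}(V^+). \]
Now apply the last claim of Lemma \ref{uct}.
\end{proof}

\begin{lemma}\label{divisor}
Let $r\ge2$. If there is no relation modulo $p$, then $\{\theta\}$ does not fail at $p$.
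\end{lemma}

\begin{proof}
The variety $Y_{\{\theta\}}$ is the preimage of the hyperplane section $Y'$ of $G/Q\subseteq\mathbb P(\g)$ orthogonal to $N$ under the Killing form. By Leray-Hirsch, $Y'$ has even cohomology, and it suffices to prove that $H_*(Y';\FF_p)\to H_*(G/Q;\FF_p)$ is injective.

Suppose there are $a$ long positive roots, of which $l$ are simple. The fixed points of $\rho^\vee(\CC^*)$ on $Y'$ are the lines $\g_\gamma$ with $\gamma$ long and $-\gamma\notin\Delta$. So $\dim H_*(Y';\FF_p)=\chi(Y')=2a-l$.

The $a$ Schubert varieties indexed by positive roots lie in $Y'$ and have dimension less than $\dep(\theta)$. The image also contains the Poincar\'e duals of the $a-l$ classes $\theta\sigma_\gamma$ with $\gamma$ positive and not simple. These have dimension at least $\dep(\theta)$, and they are independent by hypothesis. So the image has dimension $2a-l$.
\end{proof}

\begin{theorem}\label{primes}
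Let $A$ be a nonempty ideal containing no simple root. The map
\[ \iota_*:H_*(Y_A;\FF_p)\to H_*(G/B;\FF_p) \]
is injective if and only if one of the following holds:
\begin{enumerate}
\item $p$ is good for $G$;
\item $G$ has type $G_2$, $p=2$ and $|A|\le2$;
\item $G$ has type $F_4$, $p=3$ and $|A|\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) the map is injective by Theorem \ref{bound}. In cases (2) and (3) there is no relation modulo $p$, by Section \ref{appendix:none}. So $\{\theta\}$ does not fail, by Lemma \ref{divisor}. The other ideals in these cases are $\{32,31\}$ in type $G_2$, and $\{2342,1342\}$ and $\{2342,1342,1242\}$ in type $F_4$. Each is the ideal $A^+$ of Lemma \ref{modular} for the ideal with one root fewer, using $s_2$, $s_1$ and $s_2$ respectively. So none of them fails.

We now prove that $A$ fails in all remaining cases, by induction on the rank and then on $|A|$. The relations we use are listed in Section \ref{appendix:relations}. We begin with two reductions.

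No proper subdiagram has type $G_2$ or $F_4$. So by Lemma \ref{levi} and induction, we may assume that
\begin{equation}\label{avoid}
A\cap\Phi_J=\emptyset\quad\text{for each connected $J\subsetneq\Delta$ for which $p$ is bad.}
\end{equation}

Next, in type $B$, $D$ or $E$, call a path $\delta_1,\dots,\delta_m$ of long simple roots a \emph{leg} if $\delta_1$ is a leaf and $\delta_1,\dots,\delta_{m-1}$ have no neighbors off the path. Suppose that every root of $A$ involves $\delta_1$, and that $\beta=\delta_1+\dots+\delta_m$ is a root of minimal height in $A$. Then $m\ge2$, and $A$ is the set of all positive roots involving each of $\delta_1,\dots,\delta_m$. The roots involving each of $\delta_1,\dots,\delta_{m-1}$ form the ideal $A^+=A\cup\{\beta-\delta_m\}$, which is stable under $s_{\delta_m}$. The ideal $A^-=A\setminus\{\beta\}$ is nonempty, so it fails by induction. By Lemma \ref{modular}, so does $A$. We call this the \emph{leg case}.

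\smallskip
\noindent\textbf{Types $D_n$ and $E_n$:}
Let $J_p$ be the subdiagram of type $D_4$, $E_6$ or $E_8$, according as $p=2$, $3$ or $5$. There is a relation whose support is the set of all roots of height $p+1$ in $\Phi_{J_p}$. Let $\beta\in A$ have minimal height.

Suppose $J_p=\Delta$. If $\beta$ has height at most $p+1$, then $A$ meets the support. Otherwise $\beta$ lies above a root in the support. Corollary \ref{test} applies in both cases.

Suppose $J_p\ne\Delta$, so that $p\le3$, and choose a leaf $\delta_1\notin J_p$. By \eqref{avoid}, every root of $A$ involves $\delta_1$. The nodes of $J_p$ occurring in $\beta$ form a connected set. If there are at least $p+1$ of them, then $\beta$ lies above the sum of a connected set of $p+1$ nodes of $J_p$, and Corollary \ref{test} applies. If there are at most $p$, then all nodes occurring in $\beta$ lie on the path from $\delta_1$ to the branch node, because that path has $p$ nodes in $J_p$. This is the leg case.

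\smallskip
\noindent\textbf{Type $C_n$, $n\ge2$:}
Here $\theta=2\omega_1$, so $e(A)=0$ modulo $2$. Take $z=1$ in Proposition \ref{criterion}.

\smallskip
\noindent\textbf{Type $B_n$, $n\ge3$:}
By \eqref{avoid}, the ideal $A$ is a final segment of the chain
\[ \epsilon_1-\epsilon_2<\dots<\epsilon_1-\epsilon_n<\epsilon_1<\epsilon_1+\epsilon_n<\dots<\epsilon_1+\epsilon_2, \]
whose depths are $1,\dots,n-1,n,n,\dots,2n-2$. If its least element is some $\epsilon_1-\epsilon_j$, we are in the leg case. Otherwise $\dep(A)$ is attained at a root $\epsilon_1+\epsilon_j$. Apply Corollary \ref{test} to the relation $\sigma_{\epsilon_{n-1}+\epsilon_n}$.

\smallskip
\noindent\textbf{Type $G_2$:}
Modulo $3$ we have the relation $\sigma_{31}$. Either $31\in A$ or $A=\{32\}$, so Corollary \ref{test} applies. If $p=2$ and $|A|\ge3$, then $e(A)$ is a multiple of the product of the three highest roots. This product is $\omega_2(3\omega_1-\omega_2)\omega_1=3\omega_1^3$, because the invariant $3\omega_1^2-3\omega_1\omega_2+\omega_2^2$ vanishes in cohomology. The class $\omega_1$ is pulled back from the hyperplane class of a five-dimensional quadric, so $\omega_1^3$ is even. Take $z=1$ in Proposition \ref{criterion}.

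\smallskip
\noindent\textbf{Type $F_4$, $p=2$:}
By \eqref{avoid}, each root of $A$ involves all four simple roots. The long roots of this kind are $1122$, $1222$, $1242$, $1342$, $2342$, and the short ones are $1111$, $1121$, $1221$, $1231$, $1232$. In each list the depths are $4,5,6,7,8$. The short roots lie below $1122$, $1122$, $1222$, $1242$, $1242$ respectively, and these have no greater depth. So $\dep(A)$ is attained at a long root. Apply Corollary \ref{test} to the relation $\sigma_{0120}$.

\smallskip
\noindent\textbf{Type $F_4$, $p=3$, $|A|\ge4$:}
View $G$ as the fixed group of the diagram automorphism of $E_6$, and let $\jmath$ be the inclusion of flag varieties. The positive roots of $E_6$ restrict onto those of $F_4$. This map preserves height and order, and its fibers are the orbits of the automorphism. The relation for $E_6$ is invariant under the automorphism. So for each positive root $\beta$ of $F_4$ we may define $y_\beta=\jmath^*\zeta_{\tilde\beta}$, using any $\tilde\beta$ that restricts to $\beta$. If $\beta$ has height $h$ then $y_\beta\in H^{2(h-4)}(G/B;\FF_3)$, and $y_\beta$ is a nonzero constant when $h=4$. Restricting Lemma \ref{triangular}(1) and inducting as before gives $y_\beta\,e(A)=0$ for $\beta\in A$.

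We claim that $y_\beta\ne0$ in heights $5$ through $8$. If a simple root $\alpha$ has one preimage, with divided difference $\partial$, then $\partial_\alpha\jmath^*=\jmath^*\partial$. If it has two preimages $\tilde\alpha,\tilde\alpha'$, with divided differences $\partial,\partial'$, then $s_\alpha$ is the product of their commuting reflections, and $\partial_\alpha\jmath^*=\jmath^*(\partial+\partial'-\tilde\alpha\,\partial\partial')$. In $E_6$, the class $\partial_i\zeta_{\tilde\beta}$ is $\zeta_{\tilde\beta-\alpha_i}$ if $\langle\tilde\beta,\alpha_i^\vee\rangle=1$, and is zero if this pairing is $0$ or $-1$. It follows that $\partial_\alpha y_\beta=y_{\beta-\alpha}$ when $\langle\beta,\alpha^\vee\rangle=1$, and that $\partial_{\alpha_4}y_{0122}=2y_{0121}\ne0$. The claim now follows from the chains
\[ 1232\to1231\to1221\to1121\to0121,\qquad1222\to1122\to0122,\qquad1220\to1120, \]
in which every step has $\langle\beta,\alpha^\vee\rangle=1$.

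Let $\beta\in A$ have minimal height $h$. Since $|A|\ge4$ we have $h\le8$. If $h\le4$, then $A$ contains a root of height $4$, so $e(A)=0$ modulo $3$ and we take $z=1$. Suppose $h\ge5$. Roots of height at most $8$ have depth at least their height minus $2$, and the three higher roots have depth at least $6$. So $\dep(A)\ge h-2$, and Proposition \ref{criterion} applies to $z=y_\beta$.
\end{proof}

By Lemma \ref{uct}, the homology of $Y_A$ with coefficients in a ring $R$ injects if and only if $R$ has no $p$-torsion for the primes $p$ at which $A$ fails. Theorem \ref{primes} and the product decomposition after Lemma \ref{levi} list these primes for every ideal $A$.

\section{Appendix}

This appendix contains the root-system calculations used above. The data on roots and coweights come from the tables in \cite{Bou}.

\subsection{Proof of Lemma \ref{numbers}}\label{appendix:b}
Fix a connected diagram $K$ and drop it from the notation $o_{j,K}$, $b_{j,K}$. Let $\tau(n)=n-\nu(n)$, which is the number of ones in the binary expansion of $n$. From \eqref{dtable},
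\[ m_{A_n}=(n+1)!,\qquad m_{C_n}=2\,n!,\qquad m_{B_n}=m_{D_n}=2^{\tau(n)}\,n!. \]
These formulas respect the coincidences $B_0=A_0$, $B_1=C_1=A_1$, $B_2=C_2$, $D_2=A_1\times A_1$ and $D_3=A_3$.

\smallskip
\noindent\textbf{Type $A_n$:} Here $o_j=(n+1)/\gcd(j,n+1)$ and $b_j=\binom{n+1}{j}/o_j$. This is an integer because $n+1$ divides $j\binom{n+1}{j}$. Also $b_1=1$.

\smallskip
\noindent\textbf{Type $C_n$:} Here $o_j=1$ for $j<n$ and $o_n=2$. So $b_j=\binom nj$, and $b_n=1$.

\smallskip
\noindent\textbf{Types $B_n$ and $D_n$:} Take $j\le n$ in type $B_n$ and $j\le n-2$ in type $D_n$. Then $o_j$ is $2$ for odd $j$ and $1$ for even $j$. So $b_j$ is the integer $2^{\tau(j)}/o_j$ times the odd part of $\binom nj$. For the last two nodes of $D_n$ we have $b_j=2^{\tau(n)}/o_j$, where $o_j$ is $2$ for even $n$ and $4$ for odd $n$. This is an integer because $\tau(n)\ge2$ for odd $n\ge3$. In both types $b_1$ is odd and $b_n$ is a power of $2$. In type $D_5$ we have $b_5=1$.

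\smallskip
\noindent\textbf{Exceptional types:} We have $o_j=3$ for $j=1,3,5,6$ in type $E_6$, and $o_j=2$ for $j=2,5,7$ in type $E_7$. All other $o_j$ are $1$. The table completes the proof.

{\footnotesize
\[
\begin{array}{|c|c|l|l|}\hline
K&m_K&m_{K\setminus1},\ m_{K\setminus2},\ \dots&b_1,\ b_2,\ \dots\\ \hline
G_2&2&2,\ 2&1,1\\
F_4&24&12,\ 12,\ 12,\ 24&2,2,2,1\\
E_6&1440&480,\ 720,\ 240,\ 72,\ 240,\ 480&1,2,2,20,2,1\\
E_7&20160&2880,\ 5040,\ 1440,\ 288,\ 720,\ 960,\ 1440&7,2,14,70,14,21,7\\
E_8&40320&40320,\ 40320,\ 10080,\ 1440,\ 2880,\ 2880,\ 2880,\ 20160&1,1,4,28,14,14,14,2\\ \hline
\end{array}
\]}

\subsection{Relations}\label{appendix:relations}
In simply-laced types, Fact \ref{juteau} says that a nonzero class $\sum\xi_\gamma\sigma_\gamma$ is a relation exactly when, for each root one step lower in height, the coefficients of the roots covering it sum to zero. This condition is unchanged on passing to a larger Dynkin diagram. It holds for the following classes, each of which involves every root of height $p+1$.
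\[
\begin{array}{|c|c|l|}\hline
\text{Type}&p&\text{Relation}\\ \hline
D_4&2&\sigma_{1110}+\sigma_{1101}+\sigma_{0111}\\ \hline
E_6&3&\sigma_{011110}+\sigma_{101110}+\sigma_{001111}-\sigma_{111100}-\sigma_{010111}\\ \hline
E_8&5&\sigma_{11121000}-\sigma_{01121100}-\sigma_{11111100}+\sigma_{10111110}\\
&&\qquad{}+2\sigma_{01111110}+2\sigma_{00111111}-2\sigma_{01011111}\\ \hline
\end{array}
\]
The matrices involved are those of \cite{Jut}. They are close relatives of the matrices of $\operatorname{ad}N$ in the appendix of \cite{IT}, whose degeneration at bad primes goes back to Springer \cite{Spr}.

The other relations we use have a single term:
\[
\theta\,\sigma_{\epsilon_{n-1}+\epsilon_n}=2\sigma_{\epsilon_{n-1}-\epsilon_n}\ \ (B_n),\qquad
\theta\,\sigma_{0120}=2\sigma_{0100}\ \ (F_4),\qquad
\theta\,\sigma_{31}=3\sigma_{01}\ \ (G_2).
\]

\subsection{Types $G_2$ and $F_4$}\label{appendix:none}
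In type $G_2$ we have $\theta\sigma_{32}=\sigma_{31}$ and $\theta\sigma_{31}=3\sigma_{01}$. So there is no relation modulo $2$. In type $F_4$, multiplication by $\theta$ acts as follows.
\[
\begin{array}{lll}
\sigma_{2342}\mapsto\sigma_{1342}\qquad&\sigma_{1342}\mapsto\sigma_{1242}\qquad&\sigma_{1242}\mapsto2\sigma_{1222}\\
\sigma_{1222}\mapsto\sigma_{1122}+2\sigma_{1220}\qquad&\sigma_{1122}\mapsto\sigma_{0122}+2\sigma_{1120}\qquad&\sigma_{1220}\mapsto\sigma_{1120}\\
\sigma_{1120}\mapsto\sigma_{0120}+2\sigma_{1100}\qquad&\sigma_{0122}\mapsto2\sigma_{0120}&\\
\sigma_{1100}\mapsto\sigma_{1000}+\sigma_{0100}\qquad&\sigma_{0120}\mapsto2\sigma_{0100}&
\end{array}
\]
These ten images are linearly independent modulo $3$, so there is no relation modulo $3$.

\end{document}
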